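\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[text={6in,9in},centering]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\bt}{\bm t}

\begin{document}

\title[Logarithmic commensurability for self-affine sets]{On the logarithmic commensurability problem for self-affine sets}
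\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset\R^d$ be the attractor of an iterated function system $\{Ax+a_i\}_{i=1}^N$ with the open set condition, where $A$ is any invertible contraction and $K$ lies in no hyperplane. We prove that the linear part $B$ of each map in an irredundant affine generating system of $K$ satisfies $B^p=A^q$ for some $p,q\geq1$, unless $K$ has interior points or is locally a product. We also show that two homogeneous affine generating systems with the open set condition have a common iterate, unless $K$ is a product or a finite union of intervals. For generating systems, this answers a question of Feng and Wang [Adv. Math. 222 (2009)].

As an application, the homogeneous systems of similitudes that generate $K$ and satisfy the open set condition form a finitely generated semigroup, unless $K$ is a product of finite unions of intervals. This extends results of Deng and Lau [J. Fractal Geom. 4 (2017)].
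\end{abstract}

\maketitle

\section{Introduction}

An \emph{affine iterated function system} (IFS) on $\R^d$ is a family $\Phi=\{\varphi_1,\ldots,\varphi_N\}$ of $N\geq2$ distinct invertible affine contractions. Exactly one non-empty compact set satisfies $K=\bigcup_i\varphi_i(K)$, and we say that $\Phi$ \emph{generates} $K$. This set is the support of the \emph{uniform measure} of $\Phi$, the probability measure determined by $\mu=\frac1N\sum_i\mu\circ\varphi_i^{-1}$; see~\cite{Hut81}. We always assume that $K$ lies in no affine hyperplane.

The IFS is \emph{homogeneous} if its maps have the same linear part, and \emph{irredundant} if no proper subfamily of $\{\varphi_i(K)\}$ covers $K$. Every generating IFS becomes irredundant after some maps are discarded. The \emph{open set condition} (OSC) asks for a non-empty open set $V$ such that the $\varphi_i(V)$ are disjoint subsets of $V$. We write $\Phi\circ\Psi=\{\varphi\circ\psi:\varphi\in\Phi,\psi\in\Psi\}$, and $\Phi^n$ for the $n$-th iterate of $\Phi$. All iterates of $\Phi$ generate $K$. A basic inverse problem is to decide how far another generating IFS can be from these.

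Feng and Wang~\cite{FW09} treated this problem on the line. Suppose that $\Phi=\{\rho x+a_i\}$ satisfies the OSC. According to their \emph{logarithmic commensurability theorem}, if $\dim_{\rm H}K<1$ and $\lambda K+c\subset K$ with $\lambda\neq0$, then $\log|\lambda|/\log|\rho|\in\Q$. For the ratio $\lambda$ of a second homogeneous generating IFS, it is enough that $K$ is not a finite union of intervals.

In higher dimensions, Elekes, Keleti and M\'ath\'e~\cite{EKM10} proved a commensurability theorem for similitudes when the pieces $\varphi_i(K)$ are disjoint, and Deng and Lau~\cite{DL13,DL17} studied homogeneous generating IFSs of similitudes. Affine embeddings of self-similar sets are considered in~\cite{FHR14,Alg20}.

For sets that are only self-affine, the results we know of concern special families. Algom and Hochman~\cite{AH19} and Hu, Ruan and Xiao~\cite{HRX26} obtained rigidity theorems for Bedford--McMullen carpets. Protasov and Zaitseva~\cite{PZ20} showed that an integral two-digit tile determines the spectrum of its matrix up to sign. We address the general case, which is the subject of the following question.

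\begin{question}[{\cite[Open Question 2]{FW09}}]\label{que:main}
Can the logarithmic commensurability theorem be extended to affine IFSs in higher dimensions?
\end{question}

From now on $\Phi=\{Ax+a_i\}_{i=1}^N$ is a homogeneous affine IFS with the OSC, $K$ is its attractor and $\mu$ is its uniform measure. The matrix $A$ need not be diagonalizable, and no arithmetic condition is placed on $A$ or the $a_i$.

Products are an obvious new obstruction, since their factors can be contracted at different speeds. We call a set a \emph{product} if it has the form $E+E'$ with $E\subset X$ and $E'\subset X'$, where $\R^d=X\oplus X'$ and $X,X'\neq\{0\}$. We say that $K$ is \emph{locally a product} if some non-empty relatively open subset of $K$ is a product. Our first theorem gives commensurability of the matrices themselves.

\begin{theorem}\label{thm:main1}
Suppose that $K$ has empty interior and is not locally a product. There is an integer $p\geq1$ with the following property. If $f(x)=Bx+c$ is an invertible affine map such that
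\begin{equation}\label{eq:emb}
f(K)\subset K\quad\text{and}\quad\mu(f(K))>0,
\end{equation}
then $B^p=A^q$ for some integer $q\geq0$.
\end{theorem}

Every map $f$ of an irredundant affine generating IFS of $K$ satisfies~\eqref{eq:emb}, because $f(K)$ then has interior points relative to $K$. This second IFS may be inhomogeneous and may have overlaps. If $A$ is a similitude, then $\mu$ is a normalized Hausdorff measure, so the second condition in~\eqref{eq:emb} follows from the first. In particular, for $d=1$ we recover the statement of Feng and Wang for $\dim_{\rm H}K<1$. For general $A$ we make no claim about embeddings with $\mu$-null image; such a map can be discarded from any generating IFS.

Without the hypotheses on $K$, the following holds. Example~\ref{exa:main} shows that both the subspace and the splitting are needed.

\begin{theorem}\label{thm:main2}
There are an $A$-invariant subspace $H\subset\R^d$, an open set $V$ with $\mu(V)=1$ and an integer $p\geq1$ such that:
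\begin{enumerate}
\item $x+h\in K$ whenever $x\in K$, $h\in H$ and $|h|<\dist(x,V^c)$;
\item if $f(x)=Bx+c$ is invertible and satisfies~\eqref{eq:emb}, then $BH=H$, and $\R^d/H$ is a direct sum of $A^p$-invariant subspaces on each of which $B^p$ coincides with a power of $A$.
\end{enumerate}
\end{theorem}

A single embedding carries no information when $K$ has interior points, that is, for self-affine tiles. If the second IFS is also homogeneous, we can treat all attractors, and the product structure becomes global.

\begin{theorem}\label{thm:main3}
Let $\Psi=\{Bx+b_j\}$ be another homogeneous affine IFS with the OSC that generates $K$. Then $\Phi^p\circ\Psi^p=\Psi^p\circ\Phi^p$ for some $p\geq1$, and there are decompositions
\[
\R^d=X_1\oplus\cdots\oplus X_r,\qquad K=E_1+\cdots+E_r,\quad E_j\subset X_j,
\]
where each $X_j$ is invariant under $A^p$ and $B^p$ and satisfies one of the following:
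\begin{enumerate}
\item $B^p=A^{q_j}$ on $X_j$ for some integer $q_j\geq1$;
\item $X_j$ is a line and $E_j$ is a finite union of intervals.
\end{enumerate}
If $K$ is neither a product nor a finite union of intervals in $\R$, then $\Psi^p=\Phi^q$ for some $q\geq1$.
\end{theorem}

Finally, let $\mathcal H_K$ be the semigroup, under composition, of all homogeneous IFSs of similitudes that satisfy the OSC and generate $K$. Whether $\mathcal H_K$ is finitely generated was studied on the line in~\cite{FW09}, and for disjoint pieces in~\cite{DL13}. Deng and Lau~\cite{DL17} proved finite generation when $K$ is totally disconnected, and also when the convex hull of $K$ is a polytope and some line through a vertex meets $K$ in an infinite totally disconnected set. Some hypothesis is necessary, since a cube admits the ratio $1/n$ for every $n\geq2$. We show that only sets of this kind can be exceptions.

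\begin{theorem}\label{thm:main4}
Suppose that $\mathcal H_K\neq\varnothing$ and that $K$ is not a linear image of a Cartesian product of $d$ finite unions of intervals. Then any two members of $\mathcal H_K$ have a common iterate, and $\mathcal H_K$ is finitely generated.
\end{theorem}

We write $|\cdot|$ for the Euclidean norm, $V^c=\R^d\setminus V$, and $\langle a,z\rangle=\sum_j a_jz_j$ for $a\in\R^d$, $z\in\CC^d$.

Section 2 contains the proofs of Theorems~\ref{thm:main1} and~\ref{thm:main2}, which rest on the way $K$ meets its small translates. Theorem~\ref{thm:main3} is proved in Section 3 by factorizing exponential polynomials, and Theorem~\ref{thm:main4} is deduced in Section 4.

\section{The commensurability problem}

For a word $w=i_1\cdots i_n$ over $\{1,\ldots,N\}$, put $|w|=n$, $\varphi_w=\varphi_{i_1}\circ\cdots\circ\varphi_{i_n}$ and $a_w=\varphi_w(0)$. The set $K_w=\varphi_w(K)=A^nK+a_w$ is a \emph{cell of level $n$}. An \emph{$A$-orbit} is a set $\{A^nv:n\in\Z\}$ with $v\neq0$.

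\begin{definition}
A linear map $B$ \emph{preserves a set $\Omega$ near $0$} if there is $\varepsilon>0$ such that $Bv\in\Omega$ for all $v\in\Omega$ with $|v|<\varepsilon$.
\end{definition}

We first solve the problem with $K$ replaced by finitely many orbits. All our theorems will be reduced to this case. The proof uses a pigeonhole argument on finitely many states, as is done for self-similar sets in~\cite{EKM10,Xia24}.

\begin{proposition}\label{prop:orbit}
Let $A$ be an invertible linear contraction of a Euclidean space $X$, and let $\Omega$ be a finite union of $A$-orbits. Let $G\subset GL(X)$ be a group whose elements preserve $\Omega$ near $0$. Then there are an integer $k\geq1$, finitely many non-zero $A^k$-invariant subspaces $U_j$ whose union contains $\Omega$, and a subgroup $G_1$ of finite index in $G$, such that every $B\in G_1$ coincides on each $U_j$ with an integer power of $A^k$.
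\end{proposition}

\begin{proof}
Choose $k$ so that no quotient of two distinct eigenvalues of $A^k$ is a root of unity. As $\Omega$ is a finite union of $A^k$-orbits, we may assume $k=1$. For each $e\geq1$ the map $z\mapsto z^e$ is then one-to-one near the spectrum of $A$, so $A$ is a polynomial in $A^e$. Hence the span $U(v)$ of the orbit of $v$ is spanned by $v,A^ev,\ldots,A^{me}v$, where $m=\dim X$. Let $v_1,\ldots,v_r$ represent the distinct orbits in $\Omega$, and put $U_j=U(v_j)$.

Fix $B\in G$ and $v\in\Omega$, and write $U=U(v)$. For large $n$ we have
\[
BA^nv=A^{\sigma(n)}v_{i(n)},\qquad \sigma(n)\in\Z,\quad 1\leq i(n)\leq r.
\]
By the finite form of van der Waerden's theorem, there are $e\geq1$, an index $i$ and infinitely many $n$ such that $i(n+je)=i$ for $0\leq j\leq m$. For these $n$ and $j$, the vectors $BA^{n+je}v$ and $BA^nv$ lie on one orbit, and the ratio of their norms is bounded above and below independently of $n$. Since $A$ is a contraction, $\sigma(n+je)-\sigma(n)$ is bounded. Now
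\[
A^{-\sigma(n)}BA^n(A^{je}v)=A^{\sigma(n+je)-\sigma(n)}v_i,
\]
so the maps $A^{-\sigma(n)}BA^n$ have only finitely many restrictions to $U$. Two of these agree, which gives
\begin{equation}\label{eq:intertwine}
BA^l=A^{l'}B\quad\text{on }U
\end{equation}
for some $l\geq1$ and $l'\in\Z$. We have $l'\geq1$ because $A^{jl'}Bv=BA^{jl}v\to0$. For a fixed large $n$, the space $BU$ is spanned by the vectors $BA^{jl}A^nv=A^{jl'}A^{\sigma(n)}v_{i(n)}$, $j\geq0$. Thus $BU=U_{i(n)}$.

It follows that $G$ permutes the subspaces $U_j$. Let $G_0$ be the subgroup of finite index that fixes all of them. For $B\in G_0$, taking determinants on $U$ in~\eqref{eq:intertwine} gives $l=l'$. So $B$ commutes with $A^l$, and hence with $A$, on each $U_j$. Consequently $G_0$ permutes the orbits in $\Omega$. Let $G_1$ be the subgroup that fixes every orbit. If $B\in G_1$, then $Bv_j=A^{q_j}v_j$ for some $q_j\in\Z$, and therefore $B=A^{q_j}$ on $U_j$.
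\end{proof}

Our task is to find such a set $\Omega$ in the geometry of $K$. If $V$ is an open set for the OSC, the sets $V+A^{-n}a_w$ with $|w|=n$ are disjoint. Hence there is $\delta>0$ such that
\begin{equation}\label{eq:sep}
|A^{-n}(a_w-a_{w'})|\geq\delta\quad\text{for all $n$ and all distinct words $w,w'$ of length $n$.}
\end{equation}
The next two lemmas adapt an argument of Schief~\cite{Sch94} and the pseudo Hausdorff measure of He and Lau~\cite{HL08}. We prove them in the form we need.

\begin{lemma}\label{lem:open}
A homogeneous IFS satisfying~\eqref{eq:sep} satisfies the OSC with a bounded open set $V$ such that $\mu(V)=1$.
\end{lemma}

\begin{proof}
Take a closed ball $Q$ with $K\subset Q^\circ$ and $\varphi_i(Q)\subset Q$ for all $i$. For a word $u$, let $I(u)$ consist of the words $u'$ of the same length with $\varphi_{u'}(Q)\cap\varphi_u(Q)\neq\varnothing$. By~\eqref{eq:sep} we can choose $u$ with $\#I(u)$ maximal. For every word $w$ we have $wI(u)\subset I(wu)$, so $I(wu)=wI(u)$.

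Put $V=\bigcup_w\varphi_{wu}(Q^\circ)$. Then $\varphi_i(V)\subset V$. If $\varphi_{iwu}(Q)$ meets $\varphi_{jw'u}(Q)$ and $|w|\leq|w'|$, then a prefix of $jw'u$ belongs to $I(iwu)=iwI(u)$, whence $i=j$. So the $\varphi_i(V)$ are disjoint. Almost every infinite word contains $u$, and thus $\mu(V)=1$.
\end{proof}

We fix this set $V$. Since $K\subset\overline V$,
\begin{equation}\label{eq:miss}
\varphi_w(V)\cap K_{w'}=\varnothing\quad\text{for distinct words $w,w'$ of equal length.}
\end{equation}

\begin{lemma}\label{lem:measure}
There is a translation invariant Borel measure $\nu$ on $\R^d$ with $\nu(K)=1$. The restriction of any such measure to $K$ is $\mu$, and distinct cells of the same level meet in $\mu$-null sets.
\end{lemma}

\begin{proof}
Define a translation invariant metric outer measure by
\[
\nu_0(E)=\lim_{n\to\infty}\inf\Big\{\sum_jN^{-n_j}:E\subset\bigcup_j(A^{n_j}K+t_j),\ n_j\geq n,\ t_j\in\R^d\Big\},
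\]
where $\inf\varnothing=\infty$. Clearly $\nu_0(AE)=\nu_0(E)/N$ and $\nu_0(K)\leq1$. By~\eqref{eq:sep}, a translate of $A^nK$ meets at most $C$ cells of level $n$, with $C$ independent of $n$. Its $\mu$-measure is therefore at most $CN^{-n}$, and so $\nu_0(K)\geq1/C$. Put $\nu=\nu_0/\nu_0(K)$. The $N^n$ cells of level $n$ cover $K$ and each has $\nu$-measure $N^{-n}$, so their pairwise intersections are $\nu$-null.

Let $\nu'$ be any translation invariant Borel measure with $\nu'(K)=1$, and put $c_n=\nu'(A^nK)$. A point lies in at most $C$ cells of level $n$, so $N^nc_n\leq C$. The definition of $\nu_0$ now gives $\nu'\leq C\nu_0$. Hence the intersections are $\nu'$-null and $c_n=N^{-n}$. For continuous $h$ we obtain $\int_Kh\,d\nu'=\lim_nN^{-n}\sum_{|w|=n}h(a_w)=\int h\,d\mu$.
\end{proof}

In particular, all homogeneous generating IFSs of $K$ with the OSC have the same uniform measure.

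Below, $\bt$ stands for a vector $t_1$ or a pair of vectors $(t_1,t_2)$, with $|\bt|=\max_j|t_j|$, and matrices act on each entry. Put
\[
E[\bt]=\{x\in E:x+t_j\in E\text{ for all }j\},\qquad g(\bt)=\nu(K[\bt]).
\]

\begin{lemma}\label{lem:mixing}
\begin{enumerate}
\item If $E\subset K$ is compact, then $\nu(E[\bt])=\nu(E)g(\bt)+o(1)$ as $\bt\to0$.
\item For fixed $u\in\R^d$, both $g(u+s)$ and $g(u,u+s)$ equal $g(u)g(s)+o(1)$ as $s\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every compact set $E'$,
\begin{equation}\label{eq:collar}
\nu(\{x\in K\setminus E':\dist(x,E')\leq r\})\to0\quad\text{as }r\to0.
\end{equation}

(1) First let $E$ be a union of $J$ cells of level $n$. For each of these cells $K_w$, a point of $(K_w\cap E[\bt])\setminus K_w[\bt]$ is within $|\bt|$ of another cell. By~\eqref{eq:collar} and Lemma~\ref{lem:measure},
\[
\nu(E[\bt])=J\,\nu((A^nK)[\bt])+o(1).
\]
The same formula holds for $K$ with $J=N^n$, and comparing the two proves the assertion for $E$. For general $E$, let $E_n$ be the union of the cells of level $n$ that meet $E$. Then $\nu(E_n\setminus E)\to0$, while $\nu(E_n[\bt]\setminus E[\bt])\leq3\nu(E_n\setminus E)$ for all $\bt$ by translation invariance. This proves (1).

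(2) Put $E=K[u]$. Then $E[s]\subset K[u,u+s]\subset K[u+s]$. Let $x\in K[u+s]\setminus E[s]$, so that $x+u\notin K$ or $x+s\notin K$. In the first case, $x$ lies in $K\setminus(K-u)$ and within $|s|$ of $K-u$. In the second, $x+u+s$ lies in $K\setminus(K+u)$ and within $|s|$ of $K+u$. By~\eqref{eq:collar}, $\nu(K[u+s]\setminus E[s])\to0$. Now apply (1) to $E$.
\end{proof}

Since $K[A\bt]\supset\bigcup_i\varphi_i(K[\bt])$, we have $g(A\bt)\geq g(\bt)$. So we may define
\[
\gamma(\bt)=\lim_{n\to\infty}g(A^n\bt).
\]
Then $g\leq\gamma\leq1$ and $\gamma(A\bt)=\gamma(\bt)$. For $r>0$, write $K^r=\{x\in K:\dist(x,V^c)>r\}$.

\begin{lemma}\label{lem:gamma}
\begin{enumerate}
\item $\gamma(\bt)-g(\bt)\to0$ as $\bt\to0$.
\item For fixed $u\in\R^d$, both $\gamma(u+s)$ and $\gamma(u,u+s)$ equal $\gamma(u)\gamma(s)+o(1)$ as $s\to0$. In particular, $\gamma$ is upper semicontinuous on $\R^d$.
\item If $|t|,|u|\leq r$, then $\mu\big((K^r\cap K[t])\setminus K[u]\big)\leq\gamma(t)-\gamma(u,t)$.
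\end{enumerate}
\end{lemma}

\begin{proof}
The invariance equation of $\mu$ gives
\begin{equation}\label{eq:average}
g(A^n\bt)=N^{-n}\sum_{|w|=n}\mu(\{x\in K:\varphi_w(x+t_j)\in K\text{ for all }j\}).
\end{equation}
If $x\in K^r$ and $|t|\leq r$, then $x+t\in V$. By~\eqref{eq:miss}, in this case $\varphi_w(x+t)\in K$ if and only if $x+t\in K$. So $g(A^n\bt)-g(\bt)\leq\mu(K\setminus K^r)$ for $|\bt|\leq r$ and all $n$. As $\mu(V)=1$, this proves (1). Subtracting two instances of~\eqref{eq:average}, we also see that $g(A^nt)-g(A^nu,A^nt)$ is at least the left side of (3), which proves (3).

For (2), let $\varepsilon>0$. By (1) and the $A$-invariance of $\gamma$, we can fix $n$ such that $|\gamma(\bt)-g(A^n\bt)|<\varepsilon$ whenever $|\bt|\leq|u|+1$. Apply Lemma~\ref{lem:mixing}(2) to $A^nu$ and $A^ns$, and then let $\varepsilon\to0$.
\end{proof}

Let $\Gamma$ be the set of $B\in GL_d(\R)$ such that $\gamma(B\bt)-\gamma(\bt)\to0$ as $\bt\to0$, both for vectors and for pairs. It is a group containing $A$.

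\begin{lemma}\label{lem:inGamma}
If $f(x)=Bx+c$ is invertible and satisfies~\eqref{eq:emb}, then $B\in\Gamma$.
\end{lemma}

\begin{proof}
We have $0<\nu(BK)\leq1$. The measure $E\mapsto\nu(BE)/\nu(BK)$ is translation invariant and gives $K$ mass $1$. By Lemma~\ref{lem:measure}, and then Lemma~\ref{lem:mixing}(1) applied to $f(K)$,
\[
g(\bt)=\frac{\nu(B(K[\bt]))}{\nu(BK)}=\frac{\nu(f(K)[B\bt])}{\nu(f(K))}=g(B\bt)+o(1).
\]
It remains to use Lemma~\ref{lem:gamma}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Put $H=\{h\in\R^d:\gamma(h)=1\}$. Translation invariance gives $g(-h)=g(h)$ and $|g(t+h)-g(t)|\leq1-g(h)$, and the same relations hold for $\gamma$. So $H$ is a subgroup and $\gamma$ is constant on its cosets. Moreover $H$ is closed, by upper semicontinuity, and $AH=H$. The identity component $H_0$ of $H$ is a subspace, is open in $H$, and satisfies $AH_0=H_0$. For $h\in H$ we have $A^nh\in H_0$ for large $n$, so $h\in H_0$. Thus $H$ is a subspace.

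If $h\in H$ and $|h|\leq r$, then Lemma~\ref{lem:gamma}(3) with $t=0$ and $u=h$ gives $\mu(K^r\setminus K[h])=0$. This set is relatively open in $K=\supp\mu$, so it is empty. This proves (1).

For (2) we may assume that $X=\R^d/H$ is non-zero. With the quotient norm, $A$ acts on $X$ as a contraction. The function $\gamma$ descends to $X$, and there too
\begin{equation}\label{eq:mult}
\gamma(u+s)=\gamma(u)\gamma(s)+o(1)\quad\text{as }s\to0.
\end{equation}
There is a compact annulus in $X\setminus\{0\}$ that meets every $A$-orbit. By upper semicontinuity,
\[
\kappa:=\sup\{\gamma(t):t\in X\setminus\{0\}\}<1.
\]
If $B\in\Gamma$ and $h\in H$, then $\gamma(\varepsilon Bh)>\kappa$ for small $\varepsilon>0$, so $Bh\in H$. Hence $\Gamma$ preserves $H$ and acts on $X$.

We now construct a spanning set for Proposition~\ref{prop:orbit}. Let $W\subsetneq X$ be a $\Gamma$-invariant subspace and put $\lambda=\sup\{\gamma(t):t\in X\setminus W\}$. Since $K_j\subset K[a_i-a_j]$, we have $\gamma(A^n(a_i-a_j))\geq1/N$. The vectors $A^n(a_i-a_j)$ span $\R^d$, because their span contains $K-K$. So $\lambda>0$. Choose $\lambda'$ with $\kappa\lambda<\lambda'<\lambda$, and consider the non-empty $A$-invariant set
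\[
T=\{t\in X\setminus W:\gamma(t)>\lambda'\}.
\]

We claim that $T$ has no accumulation point $u\neq0$. Suppose that $u+s_n\in T$ with $0\neq s_n\to0$. For each $n$, both $u$ and $s_n$ are non-zero and at least one of them lies outside $W$. Therefore $\gamma(u)\gamma(s_n)\leq\kappa\lambda<\lambda'$, contrary to~\eqref{eq:mult}. This proves the claim.

So $T$ meets the annulus in a finite set, and is a finite union of $A$-orbits. In particular $\min_T\gamma>\lambda'$. If $B\in\Gamma$ and $t\in T$ is small enough, then $Bt\notin W$ and $\gamma(Bt)>\lambda'$. That is, $B$ preserves $T$ near $0$. Since $A^{-1}$ is a polynomial in $A$, the elements of $T$ in any neighborhood of $0$ span $\spn T$. Thus $W+\spn T$ is $\Gamma$-invariant and strictly larger than $W$.

Start with $W=\{0\}$ and repeat this construction until $W=X$. The union $\Omega$ of the sets $T$ obtained is a finite union of $A$-orbits, spans $X$, and is preserved near $0$ by every element of $\Gamma$. Apply Proposition~\ref{prop:orbit} to the image of $\Gamma$ in $GL(X)$. Choose a multiple $p$ of $k$ such that $B^p$ acts as an element of $G_1$ for all $B\in\Gamma$.

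Given $B\in\Gamma$ and $q\in k\Z$, let $Y_q$ be the sum of those $U_j$ on which $B^p=A^q$. These subspaces are $A^k$-invariant and span $X$. The map $B^p-A^q$ vanishes on $Y_q$, and for $q'\neq q$ it restricts to the automorphism $A^{q'}-A^q$ of $Y_{q'}$. Hence
\begin{equation}\label{eq:split}
X=\bigoplus_qY_q.
\end{equation}
Together with Lemma~\ref{lem:inGamma}, this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
We keep the notation of the last proof. By Theorem~\ref{thm:main2}(1), $K$ has interior points if $H=\R^d$, and is locally a product if $\{0\}\neq H\neq\R^d$. So $H=\{0\}$. It suffices to show that~\eqref{eq:split} has only one non-zero summand. Indeed, then $B^p=A^q$, and $q\geq0$ because $f^p(K)\subset K$.

Suppose that there are several non-zero summands. Let $Y=Y_q$ be the one with the least $q$, let $Y'$ be the sum of the others, and let $\pi$ be the projection onto $Y$ along $Y'$. The matrix $C=B^pA^{-q}\in\Gamma$ commutes with $A^k$, so
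\[
\gamma(C\bt)-\gamma(\bt)=\gamma(CA^{kn}\bt)-\gamma(A^{kn}\bt)\to0\quad\text{as }n\to\infty.
\]
Thus $\gamma$ is $C$-invariant. Also $C$ is the identity on $Y$, and $C^n\to0$ on $Y'$. For $u\in Y$ and $s\in Y'$, Lemma~\ref{lem:gamma}(2) gives
\[
\gamma(u+s)-\gamma(u,u+s)=\gamma(u+C^ns)-\gamma(u,u+C^ns)\to0.
\]
By Lemma~\ref{lem:gamma}(3), it follows that
\begin{equation}\label{eq:corner}
\mu\big((K^r\cap K[t])\setminus K[\pi t]\big)=0\quad\text{whenever }|t|,|\pi t|\leq r.
\end{equation}

Take $r$ with $K^r\neq\varnothing$. Choose open balls $O_1\subset Y$ and $O_2\subset Y'$ such that $O=O_1+O_2$ has diameter at most $r$ and $\varnothing\neq K\cap O\subset K^r$. Let $x,y\in K\cap O$. For large $n$, choose cells $K_w\ni x$ and $K_{w'}\ni y$ of level $n$ inside $O$, and put $t=a_{w'}-a_w$. Then $|t|,|\pi t|\leq r$ and $K_w\subset K^r\cap K[t]$. By~\eqref{eq:corner}, some $x'\in K_w$ satisfies $x'+\pi t\in K$. Letting $n\to\infty$, we get $x+\pi(y-x)\in K$, and this point lies in $O$. Hence
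\[
K\cap O=\pi(K\cap O)+(I-\pi)(K\cap O).
\]
So $K$ is locally a product, a contradiction.
\end{proof}

\begin{example}\label{exa:main}
Let $\mathcal C$ be the middle-third Cantor set and $A=\frac13I$ on $\R^2$. For $K=\mathcal C\times\mathcal C$, the map $(x,y)\mapsto(x/3,y/9)$ satisfies~\eqref{eq:emb}, but none of its positive powers is a power of $A$. For $K=[0,1]\times\mathcal C$, the map $(x,y)\mapsto(\alpha x+\beta y,y/3)$ satisfies~\eqref{eq:emb} whenever $\alpha,\beta>0$ and $\alpha+\beta\leq1$. Here $H$ is the horizontal axis, and commensurability holds only modulo $H$.
\end{example}

\section{The common iterate problem}

Let $\Psi$ and $B$ be as in Theorem~\ref{thm:main3}. By Lemma~\ref{lem:measure}, $\mu$ is also the uniform measure of $\Psi$. This gives two product formulas for its Laplace transform, which we compare by means of Ritt's factorization theorem. On the line, Zhang~\cite{Zha26} has used that theorem to find minimal generating systems of certain self-similar measures.

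Let $\mathcal E$ be the ring of finite sums $P(z)=\sum_ac_ae^{\langle a,z\rangle}$ on $\CC^d$, with $a\in\R^d$ and $c_a\in\CC$. Put
\[
\supp P=\{a:c_a\neq0\},\qquad\Delta(P)=(\supp P-\supp P)\setminus\{0\}.
\]
The units of $\mathcal E$ are the sums with one term. A \emph{rational line} is a set $\Q v$ with $v\in\R^d\setminus\{0\}$. We call $P$ \emph{simple} if $\Delta(P)$ is a non-empty subset of a rational line.

\begin{lemma}[Ritt~\cite{Rit27}]\label{lem:ritt}
Every non-zero non-unit of $\mathcal E$ is a finite product of irreducible elements and of simple elements with pairwise distinct rational lines. The factors are unique up to order and units.
\end{lemma}

Ritt works in one variable with complex frequencies. That ring is isomorphic to $\mathcal E$, since $\CC$ and $\R^d$ are isomorphic as vector spaces over $\Q$.

A \emph{type} is either a rational line or an irreducible element taken up to units. The non-units of type $\tau$ are, respectively, the simple elements with that line, or the positive powers of that irreducible element up to units. For all such $P$, the set $\Delta(P)$ spans the same real subspace $S_\tau$. An invertible matrix $C$ acts on functions by $C_*P(z)=P(C^{\mathsf T}z)$. Then $\supp C_*P=C\supp P$, and $C$ permutes the types.

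Call $P$ \emph{normalized} if $P(0)=1$ and $\operatorname{Re}\nabla P(0)=0$. Each $P$ with $P(0)\neq0$ has exactly one normalized unit multiple, and normalization is preserved by products and by $C_*$. By Lemma~\ref{lem:ritt}, a normalized $P$ is uniquely a finite product $\prod_\tau P_\tau$, where $P_\tau$ is $1$ or a normalized non-unit of type $\tau$. We have
\[
(PQ)_\tau=P_\tau Q_\tau,\qquad(C_*P)_{C\tau}=C_*(P_\tau),\qquad\supp P_\tau\subset S_\tau.
\]
For the last inclusion, note that $\supp P_\tau$ lies in a coset of $S_\tau$, and this coset contains $\operatorname{Re}\nabla P_\tau(0)=0$.

To compare infinite products we need the following dimension count.

\begin{lemma}\label{lem:narrow}
Let $P,Q\in\mathcal E$ be non-zero and have no common non-unit factor, and let $\Lambda$ be the group generated by their supports. For any $\theta\in\R^d$ and $\varepsilon>0$, the ideal $(P,Q)$ contains a non-zero $T$ with $\supp T\subset\{a\in\Lambda:|\langle a,\theta\rangle|\leq\varepsilon\}$.
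\end{lemma}

\begin{proof}
Identify $\Lambda$ with $\Z^k$, so that $P,Q$ are coprime Laurent polynomials in $k$ variables. If $k\leq1$, take $T=1$. Otherwise $\CC[\Lambda]/(P,Q)$ has Krull dimension at most $k-2$, so the monomials with exponents in $\{1,\ldots,n\}^k$ span a subspace of dimension $O(n^{k-2})$ in it. The values $\langle a,\theta\rangle$ at these $n^k$ exponents lie in an interval of length $O(n)$. Hence some interval of length $\varepsilon$ contains the values of at least $cn^{k-1}$ exponents, with $c>0$ independent of $n$. For large $n$, a non-trivial linear combination of the corresponding monomials lies in $(P,Q)$. Divide it by one of these monomials.
\end{proof}

Move the origin to the barycenter of $\mu$. Then $\sum_ia_i=0$, so the \emph{mask}
\[
M(z)=\frac1N\sum_{i=1}^Ne^{\langle a_i,z\rangle}
\]
of $\Phi$ is normalized. So is the mask $M'$ of $\Psi$. The entire function $F(z)=\int e^{\langle x,z\rangle}d\mu(x)$ satisfies, for all $l\geq1$,
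\begin{equation}\label{eq:refine}
F=\Big(\prod_{n=0}^{l-1}A^n_*M\Big)A^l_*F=\Big(\prod_{n=0}^{l-1}B^n_*M'\Big)B^l_*F.
\end{equation}
More generally, consider any composition of homogeneous generating IFSs of $K$ with the OSC, and let $C$ be its linear part. Its translation vectors form the support of $F/C_*F$. Thus \emph{such a composition is determined by its linear part}.

Let $\Sigma_A$ be the set of types $A^n\tau$ with $n\geq0$ and $M_\tau\neq1$. Only finitely many of them are periodic under $A$. These are rational lines, since a contraction cannot preserve a finite non-empty set $\Delta(P)$. If $\tau$ is not $A$-periodic, then
\[
F^A_\tau=\prod_{n\geq0}(A^n_*M)_\tau
\]
has finitely many factors different from $1$, and so belongs to $\mathcal E$. Define $\Sigma_B$ and $F^B_\tau$ in the same way from $B$ and $M'$.

\begin{lemma}\label{lem:types}
We have $\Sigma_A=\Sigma_B$, and $F_\tau^A=F_\tau^B$ if $\tau$ is periodic under neither $A$ nor $B$.
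\end{lemma}

\begin{proof}
Let $\tau$ be a type with $(B^n_*M')_\tau=1$ for all large $n$, and put $R=\prod_{n\geq0}(B^n_*M')_\tau$. We show that $P_0=\prod_{n<m}(A^n_*M)_\tau$ divides $R$ for every $m$. Both assertions follow from this by symmetry; for the first, take $\tau\notin\Sigma_B$, so that $R=1$.

Up to units, $P_0$ and $R$ are either powers of one irreducible element or polynomials in one exponential $e^{\langle v,z\rangle}$. In both cases they have a greatest common divisor $R_0$ in $\mathcal E$. Put
\[
P=P_0/R_0,\qquad Q_l=R_0^{-1}\prod_{n=0}^{l-1}B^n_*M'.
\]
For large $l$ we have $Q_l\in\mathcal E$. A common non-unit factor of $P$ and $Q_l$ would be of type $\tau$ and would divide $R/R_0$, so there is none. By~\eqref{eq:refine}, $Q_l\,B^l_*F/P=F/P_0$ is entire. Therefore $T\,B^l_*F/P$ is entire for every $T\in(P,Q_l)$.

Suppose that $P$ is not a unit. Choose a unit vector $\theta\in\R^d$ such that $\langle\cdot,\theta\rangle$ is injective on the countable group generated by the supports of $P$ and all the $Q_l$. Then $P(\zeta\theta)$, $\zeta\in\CC$, is an exponential sum with at least two distinct real frequencies. By the classical count of zeros of such sums (see~\cite{Lan31}), there is $c>0$ such that it has at least $cr$ zeros in $|\zeta|\leq r$ for all large $r$, counted with multiplicity.

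Given $\varepsilon>0$, take a large $l$ with $|B^lx|\leq\varepsilon$ on $K$, and take $T\in(P,Q_l)$ from Lemma~\ref{lem:narrow}. The entire function $h(\zeta)=T(\zeta\theta)\,(B^l_*F)(\zeta\theta)$ is not identically zero, and $|h(\zeta)|=O(e^{2\varepsilon|\zeta|})$. By Jensen's formula it has at most $2e\varepsilon r+O(\log r)$ zeros in $|\zeta|\leq r$. But $h(\zeta)/P(\zeta\theta)$ is entire, which is impossible when $2e\varepsilon<c$. So $P$ is a unit and $P_0$ divides $R$.
\end{proof}

Write $\Sigma=\Sigma_A$, and let $\Pi$ be the finite set of $A$-periodic types in $\Sigma$.

\begin{lemma}\label{lem:omega}
There is a finite, possibly empty, union $\Omega$ of $A$-orbits, depending only on $\Phi$, such that:
\begin{enumerate}
\item $B$ and $B^{-1}$ preserve $\Omega$ near $0$;
\item every rational line in $\Sigma\setminus\Pi$ meets $\Omega$, and $\Omega$ together with the lines in $\Pi$ spans $\R^d$;
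\item $B$ permutes $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau\notin\Pi$ be one of the finitely many types with $M_\tau\neq1$. We have
\[
F^A_{A^{n+1}\tau}=M_{A^{n+1}\tau}\,A_*(F^A_{A^n\tau}),
\]
and the first factor is $1$ for all $n\geq n_0$, say. So $\Delta(F^A_{A^n\tau})=A^{n-n_0}\Delta(F^A_{A^{n_0}\tau})$ for $n\geq n_0$. Let $\Omega$ be the union, over all these $\tau$, of the $A$-orbits of the vectors in $\Delta(F^A_{A^{n_0}\tau})$. Define $\Omega'$ in the same way from $\Psi$.

In a neighborhood of $0$, the set $\Omega$ agrees with the union of the sets $\Delta(F^A_\tau)$ over those $\tau\in\Sigma$ that are periodic under neither matrix. By Lemma~\ref{lem:types}, so does $\Omega'$. As $B\Omega'=\Omega'$, we get (1).

For $\tau\in\Sigma\setminus\Pi$ and large $n$, the set $A^{-n}\Delta(F^A_{A^n\tau})$ lies in $\Omega$ and spans $S_\tau$. If $\tau$ is a rational line, this set lies in $\tau$. The subspaces $S_\tau$, $\tau\in\Sigma$, span $\R^d$, because their sum contains all the vectors $A^na_i$ and hence $K$. This proves (2).

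Let $\tau\in\Sigma\setminus\Pi$ be a rational line and take $v\in\tau\cap\Omega$. Proposition~\ref{prop:orbit}, applied to the group generated by $B$, gives $p\geq1$ and $q\in\Z$ with $B^{pn}v=A^{qn}v$ for all $n$. Here $q\geq1$ since $B$ is a contraction. Hence $\tau$ is not $B$-periodic. By symmetry, $\Pi$ is exactly the set of $B$-periodic types in $\Sigma$, and (3) follows.
\end{proof}

\begin{proposition}\label{prop:split}
After $\Phi$ and $\Psi$ are replaced by suitable iterates, $AB=BA$ and
\begin{equation}\label{eq:global}
\R^d=Z\oplus\bigoplus_{q\geq1}\ker(B-A^q).
\end{equation}
Here $Z$ is spanned by the lines in a set $\Pi_0\subset\Pi$, on each of which $A$ and $B$ act by positive scalars $\alpha,\beta$ with $\log\alpha/\log\beta\notin\Q$. For every $\tau\in\Sigma\setminus\Pi_0$, the space $S_\tau$ lies in one of the kernels.
\end{proposition}

\begin{proof}
Passing to iterates does not change $\Sigma$ or $\Pi$. By Lemma~\ref{lem:omega} and Proposition~\ref{prop:orbit}, we may assume that the original set $\Omega$ is covered by finitely many $A$-invariant subspaces, on each of which $B$ is a power of $A$. Raising $A$ and $B$ to a common power, we may also assume that they act by positive scalars on every line in $\Pi$. By Lemma~\ref{lem:omega}(2), $AB=BA$, and $B$ is a power of $A$ on every rational line in $\Sigma\setminus\Pi$.

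Let $\Pi_0$ consist of the lines in $\Pi$ on which the two scalars satisfy $\log\alpha/\log\beta\notin\Q$. After replacing $B$ by a power, it is a power of $A$ on each line in $\Pi\setminus\Pi_0$.

It remains to treat the irreducible types. Since $B$ commutes with $A$ and $B\Sigma\subset\Sigma$, it permutes the finitely many sets $\{A^n\tau:n\in\Z\}$, $\tau\in\Sigma$. Replace $B$ by a power that fixes each of them. If $\tau\in\Sigma$ is represented by an irreducible $P$, then $B\tau=A^q\tau$ for some $q\in\Z$, so $A^{-q}B$ permutes the finite set $\Delta(P)$. A power of $A^{-q}B$ is then the identity on $S_\tau$, and by commutation on all the $S_{A^n\tau}$. We replace $B$ by a power once more. Now, for each $\tau\in\Sigma\setminus\Pi_0$, we have $B=A^q$ on $S_\tau$ for some $q$, and $q\geq1$ because $B$ is a contraction.

The summands in~\eqref{eq:global} span $\R^d$, since the $S_\tau$ do. The sum is direct, because $B-A^q$ restricts to an automorphism of $Z$ and of $\ker(B-A^{q'})$ for $q'\neq q$.
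\end{proof}

\begin{remark}
So far in this section, the OSC and the equal weights have served only to give~\eqref{eq:refine}. The same proof therefore shows the following. If two homogeneous affine IFSs, with arbitrary positive weights and overlaps, have the same invariant probability measure, and this measure is not supported on a hyperplane, then their linear parts have commuting positive powers.
\end{remark}

For the summand $Z$ we need the one-dimensional case, which is due to Feng and Wang. We include a short proof.

\begin{lemma}[\cite{FW09}]\label{lem:line}
Suppose that $J\subset\R$ is generated by two homogeneous IFSs with the OSC, whose ratios $\alpha,\beta>0$ satisfy $\log\alpha/\log\beta\notin\Q$. Then $J$ is a finite union of intervals.
\end{lemma}

\begin{proof}
Assume $\min J=0$. In each IFS one map fixes $0$ and the others send $J$ into $(0,\infty)$. So there is $\varepsilon>0$ such that, for $0<x<\varepsilon$, the conditions $x\in J$, $\alpha x\in J$ and $\beta x\in J$ are equivalent. Pick $x_0\in J\cap(0,\varepsilon)$. Then $J$ contains all numbers $\alpha^i\beta^{-j}x_0<\varepsilon$ with $i,j\geq0$. These are dense in $[0,\varepsilon]$, so $[0,\varepsilon]\subset J$. By Lemma~\ref{lem:measure}, the uniform measure is normalized Lebesgue measure on $J$.

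Choose $n\geq1$ with $\alpha^{-n}\varepsilon>\max J$. Magnifying the cells of level $n$ gives a finite set $T\subset(0,\infty)$ with
\[
\mathbf 1_J(x)=1-\sum_{t\in T}\mathbf 1_J(x-t)\quad\text{for almost every }x\in[0,\max J].
\]
Applying this on successive intervals of length $\min T$, we see that $\mathbf 1_J$ agrees almost everywhere with a step function. Since $J$ is the support of the uniform measure, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
Pass to the iterates given by Proposition~\ref{prop:split}, and group the factors $M_\tau$ of $M$ according to the summand of~\eqref{eq:global} that contains $S_\tau$. As the sum is direct, $D=\supp M$ is the sum of the supports of the resulting factors. Since the coefficients of $M$ are all equal, so are those of each factor. The summands are $A$-invariant, so $K=\sum_{n\geq0}A^nD$ is the sum of its projections to them. The same holds for $\Psi$. The kernels are as in alternative (1), so it remains to study the projection $K_Z$ of $K$ to $Z$ when $Z\neq\{0\}$.

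Let $L_1,\ldots,L_m$ be the distinct real lines spanned by members of $\Pi_0$, and let $A$ act on $L_i$ by $\alpha_i\in(0,1)$. The factor of $M$ belonging to $Z$ is $M_Z=P_1\cdots P_m$, where $P_i$ is the product of the $M_\tau$ with $S_\tau=L_i$. Each $P_i$ is a non-unit, because $A$ fixes the types in $\Pi_0\subset\Sigma$. Put
\[
D_Z=\supp M_Z,\qquad D_i=\supp P_i\subset L_i,\qquad J_i=\sum_{n\geq0}A^nD_i.
\]

Fix $i$ and choose a linear functional $\theta$ on $Z$ that vanishes on $L_i$ but on no other $L_j$. The terms of $M_Z$ whose exponents maximize $\theta$ add up to a unit times $P_i$. So $D_Z$, and hence $D$, contains a translate of $D_i$, and all coefficients of $P_i$ equal $1/\#D_i$. The same description of the maximizing terms applies to each $\theta\circ A^n$. Therefore the points of $K_Z=\sum_nA^nD_Z$ that maximize $\theta$ form a translate of $J_i$.

The IFS $\{\alpha_ix+a:a\in D_i\}$ on $L_i$ generates $J_i$ and inherits~\eqref{eq:sep} from $\Phi$. By Lemma~\ref{lem:open} it satisfies the OSC. The argument applies equally to $\Psi$, with the same $K_Z$ and $\theta$. So $J_i$ has two generating IFSs as in Lemma~\ref{lem:line}, and is a finite union of intervals. Comparing lengths gives $\alpha_i\,\#D_i\geq1$.

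Since the $P_i$ have positive coefficients, $D_Z=D_1+\cdots+D_m$ and $K_Z=J_1+\cdots+J_m$. The coefficient of $M_Z$ at a vertex of the convex hull of $D_Z$ is $\prod_i(\#D_i)^{-1}$, so $\#D_Z=\prod_i\#D_i$. The IFS $\{Ax+a:a\in D_Z\}$ on $Z$ also inherits~\eqref{eq:sep}. Comparing volumes for the bounded open set of Lemma~\ref{lem:open}, we obtain
\[
\det(A|_Z)\leq\frac1{\#D_Z}\leq\alpha_1\cdots\alpha_m.
\]
On the other hand, $\det(A|_Z)$ is the product of the $\alpha_i$ over any subfamily of the lines whose direct sum is $Z$. As every $\alpha_i<1$, this forces $Z=L_1\oplus\cdots\oplus L_m$. These lines are as in alternative (2).

Return to the original IFSs, and let $p$ be a common multiple of the orders of the two iterates. This gives the required decompositions. Since compositions are determined by their linear parts, $A^pB^p=B^pA^p$ implies $\Phi^p\circ\Psi^p=\Psi^p\circ\Phi^p$. If $K$ is neither a product nor a finite union of intervals in $\R$, there is just one non-zero summand, and it satisfies (1). Then $B^p=A^q$, and so $\Psi^p=\Phi^q$.
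\end{proof}

\section{The finite generation problem}

The sets $\Omega$ and $\Pi$ of Lemma~\ref{lem:omega} do not depend on $\Psi$. This lets us treat all members of $\mathcal H_K$ at once.

\begin{proof}[Proof of Theorem~\ref{thm:main4}]
Fix $\Phi\in\mathcal H_K$, with linear part $A$ and ratio $\rho$. Let $\Psi\in\mathcal H_K$ have linear part $B$ and ratio $\rho'$. By the hypothesis on $K$, some non-zero summand in Theorem~\ref{thm:main3} satisfies alternative (1). Hence $(\rho')^p=\rho^q$ for some $q\geq1$, and all the exponents $q_j$ equal $q$. On a line of alternative (2), $A^p$ and $B^p$ act by $\pm\rho^p$ and $\pm\rho^q$. So $B^{2p^2}=A^{2pq}$ on $\R^d$, and $\Psi^{2p^2}=\Phi^{2pq}$.

Let $G$ be the group generated by the linear parts of all members of $\mathcal H_K$. Its elements are similitudes whose ratios are rational powers of $\rho$. By Lemma~\ref{lem:omega}, they preserve $\Omega$ near $0$ and permute $\Pi$. Take $G_1$ and the subspaces $U_j$ from Proposition~\ref{prop:orbit}. Passing to a further subgroup of finite index, we may assume that each element of $G_1$ acts on each line in $\Pi$ by a positive scalar, which is then rational.

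The $U_j$ and the lines in $\Pi$ span $\R^d$. So an element of $G_1$ with ratio $1$ is the identity, and $G_1$ is isomorphic to its group of ratios. If $\Omega\neq\varnothing$, these ratios are integer powers of $\rho$. Otherwise $\Pi\neq\varnothing$, and the ratios form a subgroup of rank one in the free abelian group of positive rationals. In both cases $G_1$ is cyclic. It contains a positive power of $A$, so the group $\langle A\rangle$ has finite index in $G$.

Consider the finitely many left cosets of $\langle A\rangle$ that contain the linear part of a member of $\mathcal H_K$. The ratios in one coset form a geometric progression. So for each of these cosets we can choose a member $\Psi_j\in\mathcal H_K$ of largest ratio whose linear part $B_j$ lies in it. Every $\Psi\in\mathcal H_K$ now has linear part $B_jA^n$ for some $j$ and some $n\geq0$. Since compositions are determined by their linear parts, $\Psi=\Psi_j\circ\Phi^n$. Thus $\Phi$ and the $\Psi_j$ generate $\mathcal H_K$.
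\end{proof}

\end{document}
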